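\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}\newcommand{\U}{\mathcal{U}}\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\strain}{\boldsymbol{\epsilon}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\di}{\,\mathrm{d}}

\title{Staggered evolutions for phase field fracture in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} The staggered scheme for phase field fracture with non-interpenetration is known to converge to a parametrized balanced viscosity evolution in the plane. We prove convergence, with equilibrium and energy-dissipation equality, on Lipschitz domains of every dimension, without viscosity or higher order regularization. For three dimensional polyhedra and piecewise smooth bodies, the scheme also has uniformly bounded length in $H^1\times H^1$. In all cases the phase field converges strongly in $H^1$, and energy is lost only along exact orbits of the alternate minimization at frozen time. The main tool is a maximal estimate in time for the strain, based on the fact that stable phase fields are bounded subsolutions.

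\section{Introduction}

Phase field models replace a crack by a function $z$ with values in $[0,1]$, which lowers the stiffness of the material where it is small \cite{BFM}. To prevent interpenetration, only part of the elastic energy is degraded \cite{AMM}. This leads to the functional
\begin{equation}\label{F}
\F(t,u,z)=\int_\Om h(z)\Psi_+\big(\strain(u+g(t))\big)+\Psi_-\big(\strain(u+g(t))\big)+\tfrac12|\nabla z|^2+f(z)\di x ,
\end{equation}
where $\Om\subset\R^n$, $g$ is the boundary datum and $\strain$ is the symmetric gradient. Since $\F$ is only separately convex, evolutions are usually computed by a \emph{staggered scheme}. At each time node one minimizes alternately in $u$ and in $z$, and $z$ is not allowed to increase.

The limit for vanishing time step was identified by Knees and Negri \cite{KN} for separately quadratic energies, and by Almi and Negri \cite[Theorem 2.4]{AN} for \eqref{F}. It is a parametrized balanced viscosity evolution: it is in equilibrium at continuity points and satisfies an energy-dissipation equality. Both results require $n=2$. So do the later analyses of the scheme with viscosity \cite{A} and with local minimization \cite{BRKM}. Limits of discrete equilibria, regardless of the algorithm, are studied in \cite{MN}. In three dimensions, the vanishing viscosity results \cite{KRZ1,KRZ2} replace $|\nabla z|^2$ by a stronger regularization.

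The obstacle is the product of the strain with an increment $\zeta$ of the phase field. The planar proofs estimate it by H\"older's inequality and the compact embedding of $H^1$. This needs the strain in $L^p$ with $p>n$, whereas Meyers' estimate \cite{HMW} gives only some $p>2$.

In this paper we remove the restriction on the dimension.
\begin{itemize}
\item[$(i)$] On Lipschitz domains of any dimension, the $H^1$-norms of the increments of the scheme are uniformly summable to a power $\gamma<2$. The scheme converges to an evolution satisfying the equilibrium condition and the energy-dissipation equality of \cite{AN}.
\item[$(ii)$] If $n=3$, the body is piecewise regular (for instance any Lipschitz polyhedron) and $g$ takes values in $W^{1,\bar p}$ with $\bar p>3$, then $\gamma=1$. The limit is then Lipschitz continuous and has all the properties listed in \cite[Theorem 2.4]{AN}.
\item[$(iii)$] The convergence is uniform in $H^1\times H^1$, and the number of iterations at the intermediate nodes is arbitrary. Away from equilibrium, the limit consists of exact orbits of the scheme, infinite in the backward direction. This proves the alternate behavior expected in \cite[Appendix B]{AN}.
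\end{itemize}
Point $(iii)$ strengthens \cite{AN} also for $n=2$. Jumps that reproduce a discrete scheme appear, for other schemes, in \cite{MS,AFKS}. Two questions are not settled here. We do not know whether $\gamma=1$ on every Lipschitz domain when $n\ge3$, so in that generality the parametrization is only shown to be continuous in $H^1\times H^1$. Moreover, as in \cite{KN,AN}, irreversibility is imposed at each iteration; we do not treat the constraint that involves only the previous time node.

We now outline the proof. A stable phase field satisfies $\Delta z\ge-C$. By the weak Harnack inequality, around any point it is close to a constant at all but a bounded number of scales. This observation comes from the regularity theory of systems with quadratic growth \cite{Caf}; for the regularity of critical points of the scalar phase field energy see \cite{BMR}. We combine it with monotonicity in time to show that Meyers' estimate survives, up to an arbitrarily small loss, when the supremum in time is taken inside the sum over dyadic cubes (Theorem \ref{t.max}). Hence few cubes ever carry a critical amount of elastic energy, and on each of them $z$ can decrease only by a bounded amount. This replaces the Sobolev embedding (Section \ref{s.drops}). The passage to the limit is carried out in Section \ref{s.proof}.

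\section{Setting and statement of the main result}

\subsection{Energy and equilibria}

Let $n\ge2$ and let $\Om\subset\R^n$ be a bounded, connected Lipschitz domain. The Dirichlet part $\partial_D\Om\ne\emptyset$ is relatively open in $\partial\Om$ and satisfies
\begin{equation}\label{dens}
\mathcal H^{n-1}(\partial_D\Om\cap B_r(x))\ge c\,r^{n-1}\qquad\text{for $x\in\partial_D\Om$ and $r\le1$.}
\end{equation}
For $n=2$ this includes the finite unions of arcs considered in \cite{AN}. We set $\U=\{u\in H^1(\Om;\R^n):u=0\text{ on }\partial_D\Om\}$ and $\Z=H^1(\Om)\cap L^\infty(\Om)$. We fix $g\in W^{1,1}(0,T;W^{1,\bar p}(\Om;\R^n))$ with $\bar p>2$. For $\mu,\kappa>0$ and a symmetric matrix $E$ with deviatoric part $E_d$, let
\[
\Psi_+(E)=\mu|E_d|^2+\tfrac\kappa n(\tr E)_+^2,\qquad \Psi_-(E)=\tfrac\kappa n(\tr E)_-^2,\qquad W(z,E)=h(z)\Psi_+(E)+\Psi_-(E).
\]
As in \cite{AN}, $h,f\in C^{1,1}_{\rm loc}(\R)$, $h$ is convex with $h\ge h(0)>0$, and $f$ is strongly convex with $f\ge f(1)\ge0$. The energy $\F$ in \eqref{F} is then separately strongly convex for the $H^1$-norms.

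A \emph{state} is a triple $(t,u,z)\in[0,T]\times\U\times\Z$ with $0\le z\le1$. Its strain, stress and power are
\[
e=\strain(u+g(t)),\qquad \sigma=\partial_EW(z,e),\qquad \cP(t,u,z)=\int_\Om\sigma:\strain(\dot g(t))\di x .
\]
Let $\hat u(t,z)$ be the minimizer of $\F(t,\cdot,z)$ on $\U$. Let $\hat z(t,u,z)$ be the minimizer of $\F(t,u,\cdot)$ on $\{v\in\Z:v\le z\}$; it is non-negative by truncation. A state is \emph{relaxed} if $u=\hat u(t,z)$, \emph{stable} if $z=\hat z(t,u,z)$, and an \emph{equilibrium} if it is both. By convexity, these two conditions are equivalent to the vanishing of the slopes
\[
|\partial_u\F|=\limsup_{v\to u\text{ in }H^1}\frac{(\F(t,u,z)-\F(t,v,z))_+}{\|v-u\|_{H^1}},\qquad
|\partial_z^-\F|=\limsup_{v\le z,\ v\to z\text{ in }L^2}\frac{(\F(t,u,z)-\F(t,u,v))_+}{\|v-z\|_{L^2}} .
\]

The next condition is used only for the bound on the length when $n=3$.

\begin{definition}\label{d.reg}
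Let $n=3$. The pair $(\Om,\partial_D\Om)$ is \emph{piecewise regular} if there are a finite set $\Sigma\subset\partial\Om$ and $C_*\ge1$ with the following property, where $D(x)=\min\{1,{\rm dist}(x,\Sigma)\}$. For every $x\in\overline\Om\setminus\Sigma$ there is a $C^2$ diffeomorphism $\Theta$ on $B=B_{D(x)/C_*}(x)$ such that $|\nabla\Theta|+|(\nabla\Theta)^{-1}|+D(x)|\nabla^2\Theta|\le C_*$, and $\Theta(B\cap\Om)$ and $\Theta(B\cap\partial_D\Om)$ are the intersections of $\Theta(B)$ with sets invariant under translations in the third coordinate.
\end{definition}

Every Lipschitz polyhedron on which $\partial_D\Om$ is a finite union of polygons is piecewise regular: take for $\Sigma$ all the vertices and for $\Theta$ a rotation. Other examples are $C^2$ images of such polyhedra, cylinders clamped at their bases, and $C^2$ domains in which $\partial_D\Om$ is bounded by disjoint closed $C^2$ curves.

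\subsection{Discrete evolutions and their limit}

An \emph{iteration at time $t'$} takes a state $(t,u,z)$ to $(t',u',z')$, where $u'=\hat u(t',z)$ and $z'=\hat z(t',u',z)$. We split it into a \emph{time move}, a \emph{$u$-move} and a \emph{$z$-move}:
\[
(t,u,z)\to(t',u,z)\to(t',u',z)\to(t',u',z').
\]
The \emph{drop} $d\ge0$ of a $u$- or $z$-move is the decrease of $\F$ along it. By strong convexity, the increment of such a move has $H^1$-norm at most $Cd^{1/2}$.

Fix an equilibrium $(0,u_0,z_0)$ and $k\in\mathbb N$. For $i=1,\dots,k$ we perform $J_i^k\in\{1,2,\dots,\infty\}$ iterations at time $iT/k$. If $J^k_i=\infty$, the iterates converge in $H^1\times H^1$ to an equilibrium (Lemma \ref{l.sub}). We call it a \emph{limit state} and continue from it. The numbers $J_i^k$ are arbitrary, except that $J_k^k=\infty$. The scheme of \cite{AN} corresponds to $J^k_i=\infty$ for all $i$.

\begin{theorem}\label{t.drops}
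There exist $\gamma\in[1,2)$ and $C>0$, independent of $k$ and $J^k_i$, such that the drops of all the $u$- and $z$-moves satisfy $\sum d^{\gamma/2}\le C$. One can take $\gamma=1$ if $n=2$. One can also take $\gamma=1$ if $n=3$, $\bar p>3$ and $(\Om,\partial_D\Om)$ is piecewise regular.
\end{theorem}

To the three moves of an iteration we assign parameter intervals of lengths $t'-t$, $d^{\gamma/2}$ and $d^{\gamma/2}+\|z-z'\|_{L^1}$, respectively. We place these intervals one after the other and interpolate affinely on each. The total length is bounded by some $S$ independent of $k$. After a constant extension we obtain continuous curves $(t_k,u_k,z_k)$ on $[0,S]$. As in \cite{AN}, a \emph{continuity point} is a parameter in no neighborhood of which time is constant. For the limit curve we write $\F(s)$ and $\cP(s)$ for the values at $(t(s),u(s),z(s))$.

\begin{theorem}\label{t.main}
Along a subsequence, $(t_k,u_k,z_k)$ converges uniformly in $\R\times H^1\times H^1$ to a curve $(t,u,z)$ starting from $(0,u_0,z_0)$, with the following properties.
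\begin{itemize}
\item[$(a)$] \emph{Regularity:} the curve is continuous in $\R\times H^1\times H^1$, and Lipschitz continuous if $\gamma=1$.
\item[$(b)$] \emph{Time and irreversibility:} $t$ is $1$-Lipschitz, non-decreasing and onto $[0,T]$. The phase field is non-increasing, $1$-Lipschitz in $L^1$, and $0\le z\le1$.
\item[$(c)$] \emph{Arcs:} there is an at most countable family of disjoint open intervals $I=(s^-,s^+)$, called arcs, on each of which the curve describes affinely a $u$-move or a $z$-move with drop $d(I)>0$.
\item[$(d)$] \emph{Equilibrium and alternate behavior:} let $K$ be the complement of the arcs in $[0,S]$, and let $K_0$ be the set of $s\in K$ at which the state is an equilibrium. Then $K_0$ is closed and contains $0$, $S$ and all continuity points. Each component $(a,b)$ of $[0,S]\setminus K_0$ is a locally finite chain of adjacent arcs of alternating type, and these arcs accumulate at $a$.
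\item[$(e)$] \emph{Energy balance:} for every $s\in K$,
\[
\F(s)=\F(0)-\sum_{I\subset(0,s)}d(I)+\int_0^s\cP\,t'\di r .
\]
\item[$(f)$] \emph{Energy-dissipation equality:} on each arc, replace the segment by the gradient flow with the same endpoints ($H^1$ for $u$, unilateral $L^2$ for $z$), run at constant speed. The new curve is continuous in $\R\times H^1\times H^1$, $z$ is still non-increasing, and for every $s\in[0,S]$
\begin{equation}\label{ede}
\F(s)=\F(0)-\int_0^s|\partial_u\F|\,\|u'\|_{H^1}+|\partial_z^-\F|\,\|z'\|_{L^2}\di r+\int_0^s\cP\,t'\di r .
\end{equation}
If $\gamma=1$, it is Lipschitz continuous in $\R\times H^1\times L^2$. Hence, after a dilation of $s$, it is a parametrized balanced viscosity evolution in the sense of \cite[Theorem 2.4]{AN}.
\end{itemize}
\end{theorem}

In \eqref{ede} a product is zero whenever one of its factors is zero. In particular, the first integrand vanishes on $K_0$, and $K\setminus K_0$ is countable. Note that \cite{AN} inserts the gradient flows at the discrete level, while we insert them in the limit. Both interpolations pass through all the computed configurations.

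\section{Lemmata}

Constants depend only on the data, unless a subscript indicates otherwise. For $z\in[0,1]$, the map $\partial_EW(z,\cdot)$ is uniformly Lipschitz and strongly monotone. We also use that $|\partial\Psi_+|\le C\Psi_+^{1/2}$ and that $\Psi_+^{1/2}$ is Lipschitz.

\subsection{Integrability of the strain}

In local estimates, balls $B$ are centered in $\overline\Om$ and have radius $r\le r_0$, with $r_0$ small. We denote concentric dilates by $\lambda B$, and the essential supremum over $B\cap\Om$ by $\sup_B$. We set
\[
\|v\|_{s,B}=\Big(r^{-n}\int_{B\cap\Om}|v|^s\Big)^{1/s},\qquad |v|_B=r^{-1}\inf_c\|v-c\|_{2,B},
\]
where $c$ ranges over the constants if $B\cap\partial_D\Om=\emptyset$, and $c=0$ otherwise. Since $\Om$ is Lipschitz and \eqref{dens} holds, there is $\Lambda\ge2$ for which we have the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
|v|_B\le C\|\nabla v\|_{2n/(n+2),\Lambda B}\qquad\text{for }v\in\U .
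\end{equation}
We take $\Lambda$ large enough, in terms of the Lipschitz character of $\Om$, for the other standard local inequalities used below. The next lemma is Meyers' estimate, cf.\ \cite{HMW}.

\begin{lemma}\label{l.M}
Given $0<c_1<c_2$, there is $p\in(2,\bar p]$ with $p'\ge2n/(n+2)$ such that the following holds. Let $\bA$ be a measurable symmetric tensor field with $c_1\le\bA\le c_2$, let $F\in L^2$, and let $v\in\U$ satisfy
\begin{equation}\label{lin}
\int_\Om\bA\strain(v):\strain(\varphi)=\int_\Om F:\nabla\varphi .
\end{equation}
\begin{itemize}
\item[$(a)$] If \eqref{lin} holds for all $\varphi\in\U$ vanishing outside $B$, then $\|\nabla v\|_{p,B/2}\le C(|v|_B+\|F\|_{p,B})$.
\item[$(b)$] If \eqref{lin} holds for all $\varphi\in\U$, then $\|\nabla v\|_{L^s}\le C\|F\|_{L^s}$ for $s=p',2,p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be a cut-off function for $B$. Testing with $\phi^2(v-c)$ and using Korn's inequality in $\U$ gives the Caccioppoli inequality $\|\phi\nabla v\|_{2,B}\le C(|v|_B+\|F\|_{2,B})$. On smaller balls, this and \eqref{SP} give a reverse H\"older inequality for $\nabla v$. Gehring's lemma \cite[Chapter V]{Gia} then yields $(a)$. In $(b)$, the case $s=2$ is the energy estimate, $s=p$ follows by covering, and $s=p'$ follows by duality.
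\end{proof}

Let $(t,u,z)$ and $(t',u',z')$ be relaxed. Put $\xi=e-e'$ and $\eta=\partial_EW(z',e)-\partial_EW(z',e')$, so that $\eta:\xi\ge2c_1|\xi|^2$ for a suitable $c_1$. The tensor
\[
\bA=c_1{\rm Id}+\frac{(\eta-c_1\xi)\otimes(\eta-c_1\xi)}{(\eta-c_1\xi):\xi}\qquad(\bA=c_1{\rm Id}\text{ where }\xi=0)
\]
is symmetric and bounded, and $\bA\xi=\eta$. Therefore $v=u-u'$ solves \eqref{lin} with $F=F_1+F_2$, where
\begin{equation}\label{src}
F_1=-(h(z)-h(z'))\,\partial\Psi_+(e),\qquad F_2=-\bA\strain(g(t)-g(t')).
\end{equation}
In the same way, $u$ itself solves \eqref{lin} with $|F|\le C|\nabla g(t)|$. We fix the corresponding exponent $p$, and define $q$ by $\frac1q=\frac12-\frac1p=\frac1{p'}-\frac12$. For relaxed states we obtain
\begin{gather}
\|e\|_{L^p}\le C,\qquad \|\nabla u\|_{p,B/2}+\|e\|_{p,B/2}\le C(|u|_B+\|\nabla g(t)\|_{p,B}),\label{mey}\\
\|e-e'\|_{L^2}\le C\|(h(z)-h(z'))\Psi_+(e)^{1/2}\|_{L^2}+C\|g(t)-g(t')\|_{H^1}.\label{dep}
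\end{gather}
In particular, $\hat u$ is uniformly continuous with values in $H^1$ when phase fields carry the $L^1$-distance.

\subsection{Properties of stable phase fields}

Let $c_f=\max_{[0,1]}|f'|$. Let $\cS$ be the set of $z\in H^1(\Om;[0,1])$ such that $\int\nabla z\cdot\nabla\varphi\le c_f\int\varphi$ for all $0\le\varphi\in\Z$. Taking $\varphi=z$, we see that $\cS$ is bounded in $H^1$. It is also convex and compact in $L^1$.

\begin{lemma}\label{l.sub}
\begin{itemize}
\item[$(a)$] If $(t,u,z)$ is stable, then $z\in\cS$ and $\int h'(z)\Psi_+(e)\varphi^2\le C\|\varphi\|_{H^1}^2$ for all $\varphi\in\Z$.
\item[$(b)$] Relaxed states and stable states are closed under convergence in $\R\times H^1\times L^1$.
\item[$(c)$] If $z_m,z\in\cS$, $z_m\ge z$ and $z_m\to z$ in $L^1$, then $z_m\to z$ in $H^1$.
\item[$(d)$] If $z\in\cS$, then $\|\sup_Bz-z\|_{1,B/\Lambda}\le C(\sup_Bz-\sup_{B/\Lambda}z+r^2)$.
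\end{itemize}
In particular, infinitely many iterations at a fixed time converge in $H^1\times H^1$ to an equilibrium.
\end{lemma}

\begin{proof}
Stability means that $\int\nabla z\cdot\nabla\psi+(f'(z)+h'(z)\Psi_+(e))\psi\le0$ for all $0\le\psi\in\Z$. Since $h'\ge0$ on $[0,1]$, we get $z\in\cS$. The choice $\psi=\varphi^2/(2-z)$ gives the rest of $(a)$, because $\nabla z\cdot\nabla\psi\ge-|\nabla\varphi|^2$. The stability inequality passes to the limit for fixed $\psi$, and $\hat u$ is continuous, which proves $(b)$. For $(c)$, note that
\[
\|\nabla(z_m-z)\|_{L^2}^2\le c_f\|z_m-z\|_{L^1}-\int\nabla z\cdot\nabla(z_m-z)\to0 .
\]
Item $(d)$ is the weak Harnack inequality \cite[Theorem 8.18]{GT} for the non-negative supersolution $\sup_Bz-z$. Near $\partial\Om$ it is applied after a bi-Lipschitz flattening and an even reflection; this is allowed because the test functions need not vanish on $\partial\Om$. The last assertion follows from monotonicity, $(b)$, $(c)$ and the continuity of $\hat u$.
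\end{proof}

\section{A maximal estimate for the strain}

A \emph{monotone family} is a family $(t_j,z_j)\in[0,T]\times\cS$, indexed by a totally ordered set, with $t_j$ non-decreasing and $z_j$ non-increasing. In this section $u_j=\hat u(t_j,z_j)$, $e_j$ and $\sigma_j$ are the corresponding strain and stress, and $h_j=h(z_j)$. Let $\cQ_m$ be the set of dyadic cubes of side $2^{-m}$ that meet $\Om$.

\begin{theorem}\label{t.max}
For every $\beta>0$, every monotone family and every $m\ge0$,
\[
\sum_{Q\in\cQ_m}\Big(\sup_j\int_{Q\cap\Om}|e_j|^2\Big)^{p/2}\le C_\beta\,2^{-m(n(p-2)/2-\beta)} .
\]
\end{theorem}

It suffices to treat finite families. We argue by induction on scales. To do so, we must also control the dependence of $u_j$ on $j$.

\subsection{A seminorm for the dependence on time}

Let $\cI$ be a finite, totally ordered set. A \emph{sum along a chain} is a sum over the consecutive pairs $i<j$ of a subset of $\cI$. For a map $v$ from $\cI$ into a space with seminorm $|\cdot|$, let $\|v\|_\infty=\max|v_j|$, let $\|v\|_{BV}$ be $\|v\|_\infty$ plus the total variation of $v$, and set
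\[
[v]=\sum_{l\ge0}2^{l/2}\inf_{\bar v}\big(\|v-\bar v\|_\infty+2^{-l}\|\bar v\|_{BV}\big).
\]
This is a real interpolation seminorm, slightly stronger than the quadratic variation; compare \cite{BP}. We say that $v$ has at most $N$ steps if $\cI$ splits into at most $N$ intervals on each of which $v$ is constant.

\begin{lemma}\label{l.norm}
\begin{itemize}
\item[$(a)$] We have $\|v\|_\infty\le[v]$, and $[v]$ does not increase under restriction. If $\cI$ is split into intervals $\cI_\nu$, then $[v]\le3\sum_\nu[v|_{\cI_\nu}]$.
\item[$(b)$] $v$ is a finite sum $\sum_lv^l$, where $v^l$ has at most $2^{l+1}$ steps and $\sum_l2^{l/2}\|v^l\|_\infty\le C[v]$.
\item[$(c)$] If $|\cdot|^p=\sum_\iota|\cdot|_\iota^p$ for some seminorms $|\cdot|_\iota$, then $(\sum_\iota[v]_\iota^p)^{1/p}\le C[v]$.
\item[$(d)$] Let $|\cdot|_*$ be another seminorm. Assume that $|v_j|\le|v_j|_*+M$ and $|v_i-v_j|\le|v_i-v_j|_*+\omega(i,j)$ for $i<j$, where $\omega\ge0$ and $\sum\omega^{p'}\le M^{p'}$ along every chain. Then $[v]\le C([v]_*+M)$.
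\end{itemize}
The constants depend only on $p>2$.
\end{lemma}

\begin{proof}
Item $(a)$ is clear, since extension by zero from an interval at most triples $\|\cdot\|_{BV}$.

Let $a_l(\omega)$ be the least $\delta$ such that $\cI$ splits into at most $2^l$ intervals on each of which $\omega\le\delta$. If $\sum\omega^s\le M^s$ along every chain, then
\begin{equation}\label{greedy}
a_l(\omega)\le2^{-l/s}M .
\end{equation}
Indeed, scan $\cI$ and open a new interval as soon as a pair in the current one violates this bound. The violating pairs do not overlap, so there are fewer than $2^l$ of them.

Write $a_l(v)$ when $\omega(i,j)=|v_i-v_j|$, and set $A(v)=\|v\|_\infty+\sum_l2^{l/2}a_l(v)$. By \eqref{greedy} with $s=1$, we have $a_l(v)\le2\|v-\bar v\|_\infty+2^{-l}\|\bar v\|_{BV}$. Hence $A(v)\le3[v]$. On each interval of an optimal splitting for $a_l(v)$, replace $v$ by its first value. The first of these approximations and their successive differences give $(b)$, even with $A(v)$ in place of $[v]$.

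Next, let $v$ have at most $N$ steps, and let $y_\iota$ be the $\ell^p$-norm of the values of $|v|_\iota$ on the steps. As $\bar v$ we can take either $v$, or $v$ with the steps where $|v|_\iota\le2^{-l/p}y_\iota$ set to zero. So the $l$-th infimum in $[v]_\iota$ is at most $4y_\iota\min\{2^{-l}N^{1-1/p},2^{-l/p}\}$. Summing over $l$, we get $[v]_\iota\le CN^{1/2-1/p}y_\iota$, and therefore
\[
\Big(\sum_\iota[v]_\iota^p\Big)^{1/p}\le CN^{1/2}\|v\|_\infty .
\]
For a general $v$ we apply this to each $v^l$ and obtain $(\sum_\iota[v]_\iota^p)^{1/p}\le CA(v)$. This proves $(c)$. With a single seminorm it also gives $[v]\le CA(v)$.

Finally, in the situation of $(d)$, a common refinement of two splittings gives $a_{l+1}(v)\le a_l^*(v)+2^{-l/p'}M$. Since $p'<2$ and $a_0(v)\le2\|v\|_\infty$, the claim follows.
\end{proof}

\subsection{Local estimates}

For a ball $B$ and a set of indices $\cI$, define
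\[
\Gamma(B)=\|\nabla g(0)\|_{p,B}+\int_0^T\|\nabla\dot g\|_{p,B}\di t,\qquad N(B,\cI)=[u|_\cI]_B+\Gamma(B),
\]
where $[\cdot]_B$ is built on $|\cdot|_B$ and vanishes if $\cI=\emptyset$. We first bound the elastic energy released in a ball. The summation by parts in the proof is the one behind Young's integral \cite{Y} and the duality used in \cite{HHK}.

\begin{lemma}\label{l.rel}
Along every chain in $\cI$ we have $\sum\|(h_i-h_j)\Psi_+(e_i)\|_{1,B/2}\le CN(B,\cI)^2$.
\end{lemma}

\begin{proof}
Write $N=N(B,\cI)$. Let $\phi\in C^1_c(B;[0,1])$ equal $1$ on $B/2$, with $|\nabla\phi|\le4/r$. Caccioppoli's inequality gives $\|\phi e_j\|_{2,B}\le CN$. Set
\[
E_j=r^{-n}\!\int_\Om\phi^2W(z_j,e_j),\qquad R(i,j)=r^{-n}\!\int_\Om\phi^2\big((h_i-h_j)\Psi_+(e_i)+|e_i-e_j|^2\big).
\]
Let $\cR<\infty$ be the largest sum of $R$ along a chain. Note that $\|\phi(\sigma_i-\sigma_j)\|_{2,B}^2\le CR(i,j)$.

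Put $\langle\sigma,v\rangle=r^{-n}\int_\Om\sigma:(v\otimes\nabla\phi^2)$. The equation for $u_j$ shows that $\langle\sigma_j,c\rangle=0$ for the constants $c$ admitted in $|\cdot|_B$. Hence $|\langle\sigma,v\rangle|\le C\|\phi\sigma\|_{2,B}|v|_B$ for $\sigma=\sigma_j$ and for $\sigma=\sigma_i-\sigma_j$.

We use the strong convexity of $W(z_j,\cdot)$ and test the equation for $u_j$ with $\phi^2(u_i-u_j)$. For $i<j$ this gives
\begin{equation}\label{rel}
cR(i,j)\le E_i-E_j+CN\|\nabla g(t_i)-\nabla g(t_j)\|_{2,B}+\langle\sigma_j,u_i-u_j\rangle .
\end{equation}
Along a chain, all the terms on the right except the last add up to at most $CN^2$. For the last one, write $u=\sum_lv^l$ as in Lemma \ref{l.norm}$(b)$. In $\sum\langle\sigma_j,v^l_i-v^l_j\rangle$ at most $2^{l+1}$ terms are non-zero. Summation by parts over these terms and the Cauchy--Schwarz inequality bound this sum by $C(N+2^{l/2}\cR^{1/2})\|v^l\|_\infty$. Summing over $l$, we find $\cR\le CN^2+CN\cR^{1/2}$. Thus $\cR\le CN^2$.
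\end{proof}

By H\"older's inequality, the source $F_1$ in \eqref{src} for a pair $i<j$ satisfies
\[
b(i,j):=\|F_1\|_{p',B/2}\le C\|(h_i-h_j)\Psi_+(e_i)\|_{1,B/2}^{1/2}\,\|z_i-z_j\|_{1,B}^{1/q}.
\]
Suppose that $\|z_i-z_j\|_{1,B}\le\vartheta$ for all $i,j\in\cI$. By monotonicity, these norms add up to at most $\vartheta$ along every chain. Since $p'/2+p'/q=1$, Lemma \ref{l.rel} gives
\begin{equation}\label{b}
\Big(\sum b(i,j)^{p'}\Big)^{1/p'}\le C\vartheta^{1/q}N(B,\cI)\qquad\text{along every chain.}
\end{equation}
The same argument works on the whole of $\Om$. With $\phi=1$ the last term in \eqref{rel} is absent, so the total released energy is bounded by a constant. Hence $\sum\|F_1\|_{L^{p'}}^{p'}\le C$ along every chain. By Lemma \ref{l.M}$(b)$ and the Sobolev inequality, $\|u_i-u_j\|_{L^2}\le C\|F_1\|_{L^{p'}}+C\|g(t_i)-g(t_j)\|_{H^1}$. Lemma \ref{l.norm}$(d)$, with $|\cdot|_*=0$, now gives the rough bound
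\begin{equation}\label{rough}
N(B,\cI)\le C_r\qquad\text{for every ball of radius $r$.}
\end{equation}

\begin{lemma}\label{l.good}
Assume that $\|z_i-z_j\|_{1,B}\le\vartheta$ for all $i,j\in\cI$. Let $\{B'\}$ be balls of radius $\tau r$ such that the balls $\Lambda B'$ lie in $B/4$ and have bounded overlap. Then
\[
\Big(\sum_{B'}\tau^nN(B',\cI)^p\Big)^{1/p}\le(C+C_\tau\vartheta^{1/q})\,N(B,\cI),
\]
where $C$ depends on the overlap bound but not on $\tau$.
\end{lemma}

\begin{proof}
Let $|v|^p=\sum_{B'}\tau^n|v|_{B'}^p$. By \eqref{SP}, for $v\in\U$ we have
\[
|v|\le C\|\nabla v\|_{p,B/4},\qquad |v|+|v|_{B/2}\le C_\tau r^{-n/p'}\|\nabla v\|_{L^{p'}(\Om)} .
\]
The first inequality and \eqref{mey} give $|u_j|\le C|u_j|_B+C\Gamma(B)$.

For $i<j$, write $u_i-u_j=v_1+v_2$, where $v_1\in\U$ solves \eqref{lin} in $\Om$ with source $F_1\mathbf 1_{B/2}$. Lemma \ref{l.M}$(b)$ gives $|v_1|+|v_1|_{B/2}\le C_\tau b(i,j)$. In $B/2$ the function $v_2$ solves \eqref{lin} with source $F_2$. Applying Lemma \ref{l.M}$(a)$ to $v_2$, we obtain
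\[
|u_i-u_j|\le C|u_i-u_j|_B+C\|\nabla g(t_i)-\nabla g(t_j)\|_{p,B}+C_\tau b(i,j).
\]
By \eqref{b} and Lemma \ref{l.norm}$(d)$, we have $[u|_\cI]\le(C+C_\tau\vartheta^{1/q})N(B,\cI)$. We conclude by Lemma \ref{l.norm}$(c)$, because $\sum\tau^n\Gamma(B')^p\le C\Gamma(B)^p$ by Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t.max}}

For $Q\in\cQ_m$, let $B_Q$ be a ball of radius $8\Lambda\sqrt n\,2^{-m}$ centered at a point of $Q\cap\Om$. Fix $m_*$ with $2^{m_*}\ge8\Lambda^2$. We call the cubes $Q'\in\cQ_{m+m_*}$ contained in $Q$ its children. They satisfy $\Lambda B_{Q'}\subset B_Q/(4\Lambda)$, and the overlap of these balls is bounded independently of $m_*$.

Let $\theta>0$, and consider only those $m$ for which $B_Q$ has radius at most $\min\{r_0,\sqrt\theta\}$. For integers $0\le\nu\le1/\theta$, define
\[
\cI_\nu(Q)=\{j:\ \nu\theta\le1-\sup\nolimits_{B_Q}z_j<(\nu+1)\theta\},\qquad
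Y^\nu_m=\Big(\sum_{Q\in\cQ_m}2^{-nm}N(B_Q,\cI_\nu(Q))^p\Big)^{1/p}.
\]
The sets $\cI_\nu(Q)$ are intervals of indices. For a child $Q'$ we have $\cI_\nu(Q')\subset\bigcup_{\nu'\le\nu}\cI_{\nu'}(Q)$. Let $\mathcal G_\nu(Q)$ be the set of $j\in\cI_\nu(Q)$ that belong to $\cI_\nu(Q')$ for at least one child. By Lemma \ref{l.norm}$(a)$,
\[
N(B_{Q'},\cI_\nu(Q'))\le3N(B_{Q'},\mathcal G_\nu(Q))+C_{m_*}\sum_{\nu'<\nu}N(B_Q,\cI_{\nu'}(Q)).
\]
For $j\in\mathcal G_\nu(Q)$, Lemma \ref{l.sub}$(d)$ gives $\|1-\nu\theta-z_j\|_{1,B_Q/\Lambda}\le C\theta$. We can therefore apply Lemma \ref{l.good} to $B_Q/\Lambda$ and $\mathcal G_\nu(Q)$, with $\vartheta=C\theta$. Choosing $\theta$ small in terms of $m_*$, we get
\[
Y^\nu_{m+m_*}\le C_0Y^\nu_m+C_{m_*}\sum_{\nu'<\nu}Y^{\nu'}_m ,
\]
where $C_0$ is independent of $m_*$. If $M$ is large in terms of $m_*$, the quantity $\sum_\nu M^{-\nu}Y_m^\nu$ grows at most by the factor $2C_0$ when $m$ increases by $m_*$. On the first $m_*$ generations it is bounded by \eqref{rough}. Hence $Y_m^\nu\le C_{m_*}(2C_0)^{m/m_*}$. For $m_*$ large in terms of $\beta$, this is at most $C_\beta2^{\beta m/p}$.

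Finally, \eqref{mey} gives $\sup_j\int_{Q\cap\Om}|e_j|^2\le C2^{-nm}\max_\nu N(B_Q,\cI_\nu(Q))^2$, and the theorem follows. The finitely many generations that we excluded are covered by the bound $\|e_j\|_{L^2}\le C$. \qed

\section{Summability of the drops}\label{s.drops}

\subsection{A weighted inequality}

The next lemma is a dyadic inequality of Fefferman--Phong type \cite{Fef}, in which exceptional cubes are allowed. For a family $\mathcal V$ of non-negative functions, set $V^*(Q)=\sup_{V\in\mathcal V}\int_{Q\cap\Om}V$.

\begin{lemma}\label{l.FP}
Let $\gamma\in[1,2)$ and $\alpha,A>0$. Assume that $\int_\Om V\le A$ for all $V\in\mathcal V$, and that for every $m$
\begin{equation}\label{hot}
\sum_{Q\in\mathcal H_m}V^*(Q)^{\gamma/2}\le A2^{-\alpha m},\qquad\text{where}\quad \mathcal H_m=\{Q\in\cQ_m:V^*(Q)>A2^{-m(n-2+\alpha)}\}.
\end{equation}
Then for every $\delta>0$ there is $w\ge0$, with $\|w\|_{L^1}\le C_{\delta,\alpha,A,\gamma}$, such that
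\begin{equation}\label{FP}
\Big(\int_\Om V\zeta^2\Big)^{1/2}\le\delta\|\nabla\zeta\|_{L^2}+\Big(\int_\Om w\zeta\Big)^{1/\gamma}\qquad\text{for all $V\in\mathcal V$ and $\zeta\in H^1(\Om;[0,1])$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_Q$ be the mean of $\zeta$ on $B_Q\cap\Om$, and let $\zeta_m$ equal $\zeta_Q$ on each $Q\in\cQ_m$. Then $\zeta_m\to\zeta$ a.e. On $Q$, the function $|\zeta_{m+1}-\zeta_m|^2$ is bounded by $C\zeta_Q^2$. By Poincar\'e's inequality, it is also bounded by $C2^{m(n-2)}\int_{\Lambda B_Q\cap\Om}|\nabla\zeta|^2$. We use the first bound on $\mathcal H_m$ and the second elsewhere. Since $\gamma\le2$ and $\zeta_Q^\gamma\le\zeta_Q$,
\[
\|V^{1/2}(\zeta_{m+1}-\zeta_m)\|_{L^2}\le C_A2^{-\alpha m/2}\|\nabla\zeta\|_{L^2}+C\Big(\int_\Om w_m\zeta\Big)^{1/\gamma},
\qquad w_m=\sum_{Q\in\mathcal H_m}\frac{V^*(Q)^{\gamma/2}}{|B_Q\cap\Om|}\mathbf 1_{B_Q}.
\]
Sum over $m\ge m_1$, with $m_1$ so large that the first terms contribute at most $\delta\|\nabla\zeta\|_{L^2}$. We also have $\|V^{1/2}\zeta_{m_1}\|_{L^2}\le C_{A,m_1}(\int\zeta)^{1/\gamma}$. By Fatou's lemma and H\"older's inequality, \eqref{FP} holds with $w$ equal to a constant multiple of $1+\sum_m2^{\alpha m/2}w_m$. This function is integrable by \eqref{hot}.
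\end{proof}

\begin{corollary}\label{c.FP}
Let $\gamma\in[1,2)$ satisfy $(n-2)\gamma>2(n-p)$. Then \eqref{FP} holds for $\mathcal V=\{|e_j|^2\}$, where $e_j$ are the relaxed strains of any monotone family. The bound on $\|w\|_{L^1}$ does not depend on the family.
\end{corollary}

Such exponents $\gamma$ exist because $p>2$, and $\gamma=1$ is admissible when $n=2$.

\begin{proof}
For $A\ge1$, Theorem \ref{t.max} bounds the sum in \eqref{hot} by
\[
2^{m(n-2+\alpha)(p-\gamma)/2}\sum_{Q\in\cQ_m}V^*(Q)^{p/2}\le C_\beta2^{-\lambda m},\qquad
\lambda=\frac{(n-2)\gamma-2(n-p)}2-\beta-\frac{\alpha(p-\gamma)}2 .
\]
Take $\alpha$ and $\beta$ so small that $\lambda\ge\alpha$, and then take $A$ large.
\end{proof}

\subsection{Lipschitz domains}\label{s.lip}

Fix $k$. In the rest of this section, $(t_j,u_j,z_j)$ runs through the initial state, the iterates and the limit states in their natural order, and $e_j$ is its strain. The index $j+1$ denotes the result of the iteration that starts from $j$. If $j$ is the initial state or a limit state, we agree that $j-1=j$. With this convention, every state is stable and $u_j=\hat u(t_j,z_{j-1})$. Set
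\[
\zeta_j=z_{j-1}-z_j,\qquad x_j=\|e_j-e_{j-1}\|_{L^2},\qquad y_j=\|g(t_j)-g(t_{j-1})\|_{H^1}.
\]
Then $\sum\zeta_j\le1$ a.e.\ and $\sum y_j\le C$.

Let $d^u_j$ and $d^z_j$ be the drops of the iteration that ends at $j$. Clearly $d^u_j\le C\|u_j-u_{j-1}\|_{H^1}^2\le C(x_j+y_j)^2$. By convexity, the stability of the state $j-1$ and Lemma \ref{l.sub}$(a)$,
\begin{align*}
c\|\zeta_j\|_{H^1}^2\le d^z_j&\le\big(\partial_z\F(t_j,u_j,z_{j-1})-\partial_z\F(t_{j-1},u_{j-1},z_{j-1})\big)[\zeta_j]\\
&\le C\int_\Om h'(z_{j-1})\zeta_j\big(\Psi_+(e_{j-1})^{1/2}|e_j-e_{j-1}|+|e_j-e_{j-1}|^2\big)\le C\big(\|\zeta_j\|_{H^1}x_j+x_j^2\big).
\end{align*}
Therefore
\begin{equation}\label{step}
\|\zeta_j\|_{H^1}\le Cx_j,\qquad d^u_j+d^z_j\le C(x_j+y_j)^2 .
\end{equation}
On the other hand, \eqref{dep} gives
\begin{equation}\label{rec}
x_{j+1}\le CX_j+Cy_{j+1},\qquad X_j=\|(h(z_{j-1})-h(z_j))\Psi_+(e_j)^{1/2}\|_{L^2}.
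\end{equation}
Theorem \ref{t.drops} follows once we prove that
\begin{equation}\label{goal}
x_{j+1}\le\tfrac12x_j+b_j\qquad\text{with}\qquad\sum_jb_j^\gamma\le C .
\end{equation}
Indeed, \eqref{goal} implies $x_{j+1}^\gamma\le\frac12x_j^\gamma+2b_j^\gamma$. Each run of consecutive iterations starts from a state with $x_j=0$. Taking partial sums along each run, we get $\sum x_j^\gamma\le C$, and we conclude by \eqref{step}.

Let $\gamma$ be as in Corollary \ref{c.FP}, and apply that corollary to the monotone family $(t_j,z_{j-1})$. We obtain
\[
X_j\le C\|\zeta_je_j\|_{L^2}\le C\delta x_j+C\Big(\int_\Om w\zeta_j\Big)^{1/\gamma}.
\]
Since $\sum_j\int w\zeta_j\le\|w\|_{L^1}$, this gives \eqref{goal} for $\delta$ small. Theorem \ref{t.drops} is thus proved, except for the piecewise regular case.

\subsection{Piecewise regular bodies in dimension three}

Let $n=3$ and $\bar p>3$, and assume that $(\Om,\partial_D\Om)$ is piecewise regular. Away from $\Sigma$ we use Campanato's comparison method, see \cite{Gia}. At the vertices we use no information on singular exponents, and rely on stability instead.

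\begin{lemma}\label{l.dec}
Let $u=\hat u(t,\tilde z)$ with $\tilde z\in\cS$, and set $\Phi(x,r)=\int_{B_r(x)\cap\Om}|\nabla u|^2$.
\begin{itemize}
\item[$(a)$] There is $\alpha\in(0,1)$ such that $\Phi(x,\rho)\le C(\rho/R)^{1+\alpha}\Phi(x,R)+C\rho^{1+\alpha}$ whenever $x\in\overline\Om$ and $0<\rho\le R\le D(x)/C_*$.
\item[$(b)$] If $(t,u,z)$ is stable, $x\in\Sigma$ and $h'(\sup_{B_\rho(x)}z)>\delta>0$, then $\Phi(x,\rho)\le C_\delta\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: good radii.} Fix $0<\alpha<\min\{1,2-4/p,2-6/\bar p\}$. Let $(\bar z,\varsigma)=(\tilde z,1+\alpha)$ in case $(a)$, and $(\bar z,\varsigma)=(z,1)$ in case $(b)$. Let $\tau,\theta>0$ be small. We call a radius $r\le\min\{r_0,\sqrt\theta\}$ \emph{good} if, for $B=B_r(x)$, we have $\sup_B\bar z-\sup_{\tau B}\bar z\le\theta$. In a geometric sequence of ratio $\tau$, at most $1/\theta$ radii are not good. We shall prove that at good radii in the relevant range
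\begin{equation}\label{half}
\Phi(x,\tau r)\le\tfrac12\tau^\varsigma\Phi(x,r)+Cr^\varsigma ,
\end{equation}
where $C$ depends on $\delta$ in case $(b)$. Then $r^{-\varsigma}\Phi(x,r)$ is halved, up to an additive constant, at each good radius. At each of the other radii it is multiplied by at most $\tau^{-\varsigma}$. Both assertions follow.

Let $r$ be good, and put $\lambda=\sup_B\bar z$ and $B_1=B/(2\Lambda)$. By Lemma \ref{l.sub}$(d)$, \eqref{mey} and \eqref{SP},
\begin{equation}\label{goodr}
\|\lambda-\bar z\|_{1,B_1}\le C\theta,\qquad r^3\|e\|_{p,B_1}^2\le C\Phi(x,r)+Cr^{3-6/\bar p}.
\end{equation}

{\bf Step 2: proof of \eqref{half} in case $(a)$.} Let $v\in\U$ minimize $\int W(\lambda,\strain(v))$ among the functions equal to $u$ outside $B_1$. By strong convexity, H\"older's inequality and \eqref{goodr},
\[
\|\nabla(u-v)\|_{L^2}^2\le C\int_{B_1\cap\Om}|\lambda-\bar z|^2|e|^2+|\nabla g(t)|^2\le C\theta^{2/q}\Phi(x,r)+Cr^{3-6/\bar p}.
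\]
For $|\eta|\le cr$, let $T_\eta=\Theta^{-1}(\Theta+(0,0,\eta))$. This map locally preserves $\Om$ and $\partial_D\Om$, and $|\nabla T_\eta-{\rm Id}|\le C|\eta|/r$. Change variables in the equation for $v$, and linearize the difference as we did before \eqref{src}. On a smaller concentric ball $B_2$ of radius $cr$, the function $v\circ T_\eta-v$ then solves \eqref{lin} with $|F|\le C|\eta|r^{-1}|\nabla(v\circ T_\eta)|$. Lemma \ref{l.M}$(a)$, applied first to $v$ and then to this difference, gives
\[
\|\nabla(v\circ T_\eta-v)\|_{p,B_2/2}\le C|\eta|r^{-1}\|\nabla v\|_{2,B_1}.
\]
Thus, on a cube of side $cr$ around $\Theta(x)$, both $(\nabla v)\circ\Theta^{-1}$ and $r$ times its derivative in the third coordinate have $L^p$-norm at most $Cr^{3/p}\|\nabla v\|_{2,B_1}$. The Sobolev embedding in that coordinate yields $\int_{\tau B\cap\Om}|\nabla v|^p\le C\tau r^3\|\nabla v\|_{2,B_1}^p$. By H\"older's inequality, $\int_{\tau B\cap\Om}|\nabla v|^2\le C\tau^{3-4/p}\int_{B_1\cap\Om}|\nabla v|^2$. Altogether,
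\[
\Phi(x,\tau r)\le C(\tau^{3-4/p}+\theta^{2/q})\Phi(x,r)+Cr^{3-6/\bar p}.
\]
Choosing first $\tau$ and then $\theta$, we obtain \eqref{half}.

{\bf Step 3: proof of \eqref{half} in case $(b)$.} Here $r\ge\rho$, so $h'(\lambda)>\delta$. By \eqref{goodr}, the subset of $B_1\cap\Om$ where $h'(z)<\delta/2$ has measure at most $C\theta r^3/\delta$. Lemma \ref{l.sub}$(a)$, applied to a cut-off function, gives $\int_{B_1\cap\Om}h'(z)\Psi_+(e)\le Cr$. Hence
\[
\int_{B_1\cap\Om}\Psi_+(e)\le Cr/\delta+C(\theta/\delta)^{2/q}\big(\Phi(x,r)+r\big).
\]
Choose a domain $\omega$ with $(B_1/\Lambda)\cap\Om\subset\omega\subset B_1\cap\Om$ that is star-shaped with respect to a ball of radius $cr$. The equation for $u$ reads
\[
\tfrac{2\kappa}3\nabla(\tr e)_-={\rm div}\big(h(\tilde z)\partial\Psi_+(e)\big).
\]
By Ne\v cas' inequality $\inf_c\|\pi-c\|_{L^2(\omega)}\le C\|\nabla\pi\|_{H^{-1}(\omega)}$, the function $(\tr e)_-$ differs from a constant by at most $C\|\Psi_+(e)^{1/2}\|_{L^2(\omega)}$ in $L^2(\omega)$. The other components of $e$ are bounded pointwise by $C\Psi_+(e)^{1/2}$. Korn's inequality then gives a constant matrix $M$ with $\int_\omega|\nabla(u+g(t))-M|^2\le C\int_\omega\Psi_+(e)$. Therefore
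\[
\Phi(x,\tau r)\le C\big(\tau^3+(\theta/\delta)^{2/q}\big)\Phi(x,r)+C_\delta r ,
\]
and \eqref{half} follows again.
\end{proof}

We return to the scheme and prove \eqref{goal} with $\gamma=1$. Let $\delta\in(0,1)$. For $x\in\Sigma$, let $\varrho_j(x)$ be the largest $\varrho\in\{0\}\cup\{2^{-m}:m\ge0\}$ such that $h'(z_j)\le\delta$ a.e.\ in $B_\varrho(x)\cap\Om$. This radius is non-decreasing in $j$. Let $Z_j=\Om\cap\bigcup_{x\in\Sigma}B_{\varrho_j(x)}(x)$. We estimate the norm $X_j$ in \eqref{rec} separately on three sets.

\emph{On $Z_{j-1}$.} Here $h(z_{j-1})-h(z_j)\le h'(z_{j-1})\zeta_j$ with $h'(z_{j-1})\le\delta$. Moreover, $\Psi_+(e_j)^{1/2}\le\Psi_+(e_{j-1})^{1/2}+C|e_j-e_{j-1}|$. By Lemma \ref{l.sub}$(a)$ and \eqref{step}, this set contributes at most $C\delta^{1/2}x_j$, with $C$ independent of $\delta$. We fix $\delta$ so that its contribution to $x_{j+1}$ is at most $x_j/4$.

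\emph{On $Z_j\setminus Z_{j-1}$.} By the $L^p$ bound in \eqref{mey}, the contribution is at most $C\sum\varrho_j(x)^{3/q}$, where the sum runs over the vertices with $\varrho_j(x)>\varrho_{j-1}(x)$. For each vertex, each dyadic radius occurs in this way at most once. So these contributions have bounded sum over $j$.

\emph{On $\Om\setminus Z_j$.} Let $V_j=|e_j|^2\mathbf 1_{\Om\setminus Z_j}$. We claim that
\begin{equation}\label{morrey}
\int_{B_\rho(y)\cap\Om}V_j\le C\rho\,(\rho/R)^\alpha,\qquad R=\rho+D(y),\qquad\text{for $y\in\Om$ and $\rho\le2$.}
\end{equation}
We may assume that $B_\rho(y)\cap\Om\not\subset Z_j$. Then, for $u=u_j$, we have $\Phi(y,R)\le CR$. This is trivial if $R\ge1/4$. Otherwise the nearest vertex $x$ satisfies $\varrho_j(x)<R$, and Lemma \ref{l.dec}$(b)$ applies at $x$ with the dyadic radius in $[2R,4R)$. If $\rho\ge D(y)/C_*$, this bound is already \eqref{morrey}. If not, \eqref{morrey} follows from Lemma \ref{l.dec}$(a)$. In both cases the term $\int_{B_\rho(y)\cap\Om}|\nabla g(t_j)|^2\le C\rho^{1+\alpha}$ is harmless.

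Now take $Q\in\cQ_m$, $y\in Q\cap\Om$ and $\rho=2^{1-m}$. If $D(y)>\rho^{7/8}$, then $V^*(Q)\le C\rho^{1+\alpha/8}$. There are at most $C\rho^{-3/8}$ other cubes, and each of them has $V^*(Q)^{1/2}\le C\rho^{1/2}$. Hence $\{V_j\}$ satisfies \eqref{hot} with $\gamma=1$ and exponent $\alpha/8$. By Lemma \ref{l.FP} and \eqref{step}, the contribution of this set to $x_{j+1}$ is at most $x_j/4+C\int w\zeta_j$, with $\|w\|_{L^1}\le C$.

The three estimates give \eqref{goal} with $\gamma=1$, and the proof of Theorem \ref{t.drops} is complete. \qed

\section{Proof of the convergence result}\label{s.proof}

\subsection{Compactness and structure of the limit}

The functions $t_k$ and $z_k$ are $1$-Lipschitz in $\R$ and $L^1$, and $z_k$ takes values in $\cS$. Let $\cR_k\subset[0,S]$ consist of $0$, the right endpoints of the $u$-moves, the parameters of the limit states, and the final constant piece. On $\cR_k$ we have $u_k=\hat u(t_k,z_k)$. Each component of the complement of $\cR_k$ is covered by a consecutive $z$-move, time move and $u$-move. On a portion of length $\ell$ of a $u$-move, $u_k$ varies by at most $C\ell^{1/\gamma}$ in $H^1$. Since $\hat u$ is uniformly continuous, the $u_k$ are equicontinuous. They take values in the closed convex hull of $\hat u([0,T]\times\cS)$, which is compact.

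By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $\R\times H^1\times L^1$ to a curve $(t,u,z)$ that satisfies $(b)$, with $z(s)\in\cS$. If $\gamma=1$, the interpolants are uniformly Lipschitz in $\R\times H^1\times H^1$, and so is the limit.

The stresses $\sigma_k$ converge uniformly in $L^2$. The maps $g\circ t_k$ converge uniformly in $H^1$ and have uniformly bounded variation. The work $\int_0^s\cP(t_k,u_k,z_k)t_k'$ is the Stieltjes integral of $\sigma_k$ against $\strain(g\circ t_k)$, so it converges uniformly to $\int_0^s\cP t'$. We set
\[
G(s)=\F(s)-\int_0^s\cP\,t'\di r ,
\]
and define $G_k$ in the same way for the interpolants.

Order the moves by decreasing length. Passing to a diagonal subsequence, we may assume that for each rank the type of the move is eventually constant and its parameter interval converges. We call \emph{arcs} the interiors of the non-degenerate limit intervals. They are disjoint, and they are of type $u$ or $z$, since time moves have length at most $T/k$. On an arc, only the corresponding variable changes, and it does so affinely. At most $S/\ell$ moves are longer than $\ell$. Hence the interior of every non-degenerate limit of moves is an arc. Define $K$ and $K_0$ as in $(d)$. By Lemma \ref{l.sub}$(b)$, $K_0$ is closed, and it contains $0$ and $S$.

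Let $s\in K\setminus K_0$. If the state at $s$ is not relaxed, then $s$ stays at positive distance from $\cR_k$, by Lemma \ref{l.sub}$(b)$. So a fixed neighborhood of $s$ is covered by a consecutive $z$-move, time move and $u$-move. As $s$ lies in no arc, a $z$-arc ends at $s$ and a $u$-arc begins there. If the state at $s$ is not stable, we argue in the same way with the parameters of the iterates and limit states, which are stable. In this case a $u$-arc ends at $s$ and a $z$-arc begins there.

It follows that each component of $[0,S]\setminus K_0$, which we call a \emph{gap}, is a locally finite chain of arcs of alternating type. In particular, $t$ is constant on each gap, and every continuity point belongs to $K_0$.

\subsection{Lower energy inequality}

For an arc $I=(s^-,s^+)$, let $\Delta(I)=\F(s^-)-\F(s^+)$. Let $d(I)\ge0$ be the drop of the exact move of the same type that starts from the state at $s^-$. By minimality, $\Delta(I)\le d(I)$. Equality holds only if the arc is that exact move.

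Let $d_k$ be the drops of the moves that converge to $I$. The exact move adds some function $\psi$ to the moving variable, with $\psi\le0$ in the case of $z$. Adding the same $\psi$ to the starting point of the discrete move gives an admissible competitor. The resulting energy difference converges to $d(I)$, because its gradient part is affine in $\nabla z_k$. Hence $\liminf d_k\ge d(I)$.

The function $G_k$ is continuous, and it is constant on time moves. By convexity it is non-increasing on the other moves, and it loses at least a fraction $\lambda$ of the drop on the first fraction $\lambda$ of a move. Together with the lower semicontinuity of $\F$, this gives
\begin{equation}\label{lower}
G(s)\le\liminf_kG_k(s_k)\le\limsup_kG_k(s_k)\le G(0)-\sum_{I\subset(0,s)}d(I)\qquad\text{whenever }s_k\to s\in K .
\end{equation}
In particular, $\sum_Id(I)<\infty$.

\subsection{Upper energy inequality}

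Let $(a,b)$ be a gap. By Lemma \ref{l.sub}$(c)$, $\F$ is left continuous at $b$, and it is lower semicontinuous at $a$. Telescoping over the arcs, we find
\begin{equation}\label{gap}
G(a)-G(b)\le\sum_{I\subset(a,b)}\Delta(I),\qquad G(s)-G(b)=\sum_{I\subset(s,b)}\Delta(I)\quad\text{for }s\in K\cap(a,b).
\end{equation}

Next we compare two equilibria, as in the usual Riemann sum argument \cite{AN}. Apply Corollary \ref{c.FP}, with an admissible exponent $\gamma_0<2$ and a small $\delta$, to the monotone family $(t(s),z(s))_{s\in[0,S]}$. Let $s_1<s_2$ belong to $K_0$, with states $(t_1,u_1,z_1)$ and $(t_2,u_2,z_2)$, and let $\zeta=z_1-z_2$. Stability and strong convexity in $z$ give
\[
\F(t_1,u_1,z_2)\ge\F(s_1)+c\|\zeta\|_{H^1}^2 .
\]
Since $u_1=\hat u(t_1,z_1)$, the differential $\partial_u\F(t_1,u_1,z_2)$ has norm at most $C\|\zeta e_1\|_{L^2}$. Strong convexity in $u$ then gives
\[
\F(t_1,u_2,z_2)\ge\F(t_1,u_1,z_2)-C\|\zeta e_1\|_{L^2}^2 .
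\]
We insert \eqref{FP} and absorb the gradient term. Integrating $\partial_t\F=\cP$, we obtain
\begin{equation}\label{riem}
\F(s_2)\ge\F(s_1)+\int_{s_1}^{s_2}\cP(t(r),u_2,z_2)\,t'(r)\di r-C\Big(\int_\Om w\zeta\Big)^{2/\gamma_0}.
\end{equation}

Fix $s\in K_0$ and $\varepsilon>0$. Since $K_0$ is compact, we can partition $[0,s]$ by finitely many points of $K_0$ so that each subinterval either is a gap longer than $\varepsilon$ or has length at most $\varepsilon$. We use \eqref{gap} on the former and \eqref{riem} on the latter.

On the short intervals $\|\zeta\|_{L^1}\le\varepsilon$, so $\int w\zeta\to0$ uniformly as $\varepsilon\to0$. These integrals add up to at most $\|w\|_{L^1}$, and $2/\gamma_0>1$. Thus the total error in \eqref{riem} tends to zero. The power terms converge to $\int_0^s\cP t'$, by uniform continuity of the stress. Therefore
\[
G(s)\ge G(0)-\sum_{I\subset(0,s)}d(I)+\sum_{I\subset(0,s)}\big(d(I)-\Delta(I)\big).
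\]
Comparing with \eqref{lower}, we get $(e)$ on $K_0$. Taking $s=S$, we also get $\Delta(I)=d(I)$ for every arc, so every arc is an exact move. By \eqref{gap}, $(e)$ extends to $K$.

All the inequalities in \eqref{lower} are now equalities. Hence $\|\nabla z_k(s_k)\|_{L^2}\to\|\nabla z(s)\|_{L^2}$, and so $z_k(s_k)\to z(s)$ in $H^1$ whenever $s_k\to s\in K$. By affine interpolation between the endpoints, the same holds when $s$ lies in an arc. Since $[0,S]$ is compact, $z$ is continuous in $H^1$ and the convergence is uniform. This proves $(a)$.

It also follows that $d_k\to d(I)$. The length of an arc is therefore $d(I)^{\gamma/2}+\|z(s^-)-z(s^+)\|_{L^1}$, which implies
\begin{equation}\label{arc}
0<d(I)^{\gamma/2}\le s^+-s^- .
\end{equation}
This proves $(c)$. A move that starts from an equilibrium has zero drop, so a gap has no first arc. This completes the proof of $(d)$.

\subsection{Auxiliary gradient flows}

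It remains to prove $(f)$. On a $u$-arc, let $J=\F(t,\cdot,z)$ on the Hilbert space $\U$. On a $z$-arc, define $J$ on $L^2$ as $\F(t,u,\cdot)$ on $\{v\in H^1:0\le v\le z(s^-)\}$, and as $+\infty$ elsewhere. In both cases $J$ is lower semicontinuous and strongly convex, and its minimizer is the final point of the arc.

Let $v(l)$ be the gradient flow of $J$ that starts from the initial point of the arc. By \cite[Chapter III]{Bre}, $J(v(\cdot))$ is absolutely continuous, and
\[
-\frac{\rm d}{{\rm d}l}J(v)=\|v'\|^2=|\partial J|^2(v)\qquad\text{a.e.}
\]
Strong convexity gives $|\partial J|^2\ge c(J-\min J)$. As in the \L ojasiewicz argument of \cite{AN}, it follows that $\|v'\|\le-C\frac{\rm d}{{\rm d}l}(J(v)-\min J)^{1/2}$. So the flow converges to the minimizer and has length at most $Cd(I)^{1/2}$. It stays within $Cd(I)^{1/2}$ of the minimizer in $H^1$. It is also continuous in $H^1$, because its energy is continuous.

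For a $z$-arc we must check that this flow is the unilateral one. The identity $J(v_1\wedge v_2)+J(v_1\vee v_2)=J(v_1)+J(v_2)$ implies that the resolvents of $J$ preserve order. The first implicit Euler step lies below $z(s^-)$. Hence all the Euler iterates decrease, and so does the flow. Using $v(l+\eta)$ as a competitor, we get $|\partial_z^-\F|\ge\|v'\|_{L^2}$ a.e. Conversely, truncating competitors at $0$ shows that $|\partial_z^-\F|\le|\partial J|$. The two slopes therefore agree a.e.\ along the flow.

Now run each flow at constant speed over its arc. On each arc, the integral of slope times speed equals the decrease of the energy, so $(e)$ becomes \eqref{ede}. By \eqref{arc}, the new curve is continuous in $\R\times H^1\times H^1$. If $\gamma=1$, \eqref{arc} also bounds the speeds uniformly, so the curve is Lipschitz continuous in $\R\times H^1\times L^2$. The proof of Theorem \ref{t.main} is complete. \qed

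\end{document}
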